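\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}

\title{A Regret Bound for Persuasion with Selective Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
\citet*{DFP} study a sender who follows a public experiment with secret ones, up to a privately known capacity, and may hide any of the secret results. Their main theorem says that, with monotone payoffs, the commitment payoff is attainable under every distribution of capacities exactly when the optimal experiment induces only credible beliefs. I derive the impossibility half from one inequality: with payoffs in $[0,1]$, no equilibrium pays more than the value of an ordinary persuasion problem with a fine for regret, plus the probability of the most likely capacity. This shortens the proof, dispenses with uniqueness of the optimal experiment, and covers every distribution with small atoms. For the possibility half, I supply the off-path play that the original argument lacks.

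\section{Introduction}

An expert who promises to publish one study can often run others in secret. A decision-maker who does not know how many secret studies were possible cannot tell whether anything is being withheld, and the expert's promise may lose some of its value.

\citet*{DFP}, henceforth DFP, determine when this happens.\footnote{Numbering and comparisons refer to the January 2026 arXiv version. A revision dated August 7, 2026 has the same abstract. I have not been able to examine its proofs, and it may already address the gap described in Section~\ref{sec:discussion}.} They call a belief \emph{credible} if the sender would not gain by proving any state in its support. Their Theorem~1 concerns monotone payoffs and has two halves. When the optimal experiment of \citet{KG} induces only credible beliefs, some equilibrium delivers the commitment payoff, whatever the distribution $p$ of the sender's capacity, or \emph{type}. Otherwise, equilibrium payoffs are uniformly below the commitment payoff on an open set of distributions.

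This paper gives a short proof of the second half. Define the sender's \emph{regret} as the amount, if any, by which proving the true state would have raised their payoff. Let $W$ be the commitment payoff of a sender who must pay their regret as a fine. I show that when payoffs lie in $[0,1]$, the sender's payoff $V$ in any equilibrium satisfies
\begin{equation}\label{eq:bound}
V\;\le\; W+\max_t p(t).
\end{equation}
The fine vanishes exactly at credible beliefs. So if every optimal experiment induces a non-credible belief, $W$ is below the commitment payoff, and the result follows.

For an illustration, take the opening example of DFP. There are two states, and the sender's payoff rises from $0$ to $2$ to $3$ as the probability $\pi$ of the good state reaches $\frac13$ and then $\frac23$. At the prior $\frac12$, the commitment payoff is $\frac52$. The fine changes the three payoffs to $-3\pi$, $2-\pi$, and $3$, and the concave closure of this function gives $W=\frac73$. After rescaling, \eqref{eq:bound} reads $V\le\frac73+3\max_t p(t)$. Thus the commitment payoff is out of reach whenever every type has probability below $\frac1{18}$.

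The reason for \eqref{eq:bound} is that each type occupies an interval, running from their expected payoff to that payoff plus their expected regret. A higher type can copy a lower one and spend a spare experiment on collecting the regret, so these intervals are disjoint. Their total length is at most $1$, and their $p$-weighted average length is at most $\max_t p(t)$.

The copying deviation is due to DFP, as is the observation that bounded payoffs limit the gains from it. The new step is to subtract the whole gain from the sender's objective. This makes it unnecessary to show that nearly optimal distributions of beliefs resemble the optimal one, or to track which types induce which beliefs.

My proof of the possibility half is longer than the paragraph that DFP devote to it. The profile in that paragraph need not be an equilibrium, because the sender may gain by changing the public experiment. I keep their equilibrium path and construct play after the other public experiments. The construction combines skeptical beliefs \citep{Milgrom}, an equilibrium value of silence \citep{Dye}, and DFP's device of exhausting one's capacity on uninformative experiments. DFP use skeptical beliefs in the same way in their Proposition~2.

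Two other papers are closely related. \citet{TZ} show that an informed sender with verifiable messages earns at least the complete-information payoff in every state; the bound on average regret is an approximate counterpart for a sender who must acquire evidence. \citet{AS} study a model with uncertain capacity and no public experiment, and use a fixed-point argument to attain the commitment payoff. When beliefs must respect the evidence and the sender's payoff is state-independent, their sufficient condition is DFP's credibility.

\section{The Model}

The model is that of DFP. A state $\theta$ is drawn from a finite set $\Theta$ according to a full-support prior $\pi_0$, and neither player observes it. The receiver chooses $a$ from a finite set $A$ and gets $u^r(\theta,a)$. The sender gets $u^s(a)$, which I normalize to lie in $[0,1]$. An \emph{experiment} maps states to distributions on a fixed countably infinite set of outcomes. Distinct experiments are independent given the state. Play proceeds as follows.
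\begin{enumerate}
\item The sender chooses an initial experiment $\sigma_0$. Both it and its outcome $s_0$ are public.
\item The sender privately learns a type $t\in\mathbb{N}=\{0,1,\dots\}$, drawn independently from $p$.
\item The sender privately runs at most $t$ additional experiments, choosing each after seeing the earlier outcomes, and then discloses any subset of these experiments with their outcomes.
\item The receiver sees only the \emph{report} $h$, which lists $(\sigma_0,s_0)$ and the disclosed pairs, and acts.
\end{enumerate}
The \emph{naive belief} $\widehat\pi_h$ is obtained by updating $\pi_0$ on the outcomes in $h$ as if nothing were hidden. I write $\sigma^F$ for a fixed experiment that reveals the state.

An \emph{equilibrium} is a Perfect Extended Bayesian Equilibrium (PEBE) of \citet{FT}, as adapted by DFP. Strategies are optimal at every information set, and beliefs satisfy the consistency conditions recalled in Appendix~\ref{app:beliefs}. The main text uses two consequences of consistency. First, after any initial experiment, the receiver's posterior $\pi_h$ follows Bayes' rule. Second, a report that contains an outcome of $\sigma^F$ convinces the receiver of the true state, on or off the equilibrium path.

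\section{Analysis}

\subsection{Assumptions \& Preliminaries}\label{sec:prelim}

Let $A^*(\pi)$ be the set of the receiver's best replies to the belief $\pi$, and let $\overline u(\pi)\equiv\max_{a\in A^*(\pi)}u^s(a)$. The only standing assumption is the following consequence of DFP's Assumption~1.

\begin{Assumption}
In each state $\theta$, the receiver has a unique best reply $a_\theta$.
\end{Assumption}

Write $u(\theta)\equiv u^s(a_\theta)$. The \emph{commitment payoff} $\overline V$ is the maximum of $\E[\overline u(\pi)]$ over distributions of beliefs with mean $\pi_0$. An experiment that attains it is \emph{optimal}.

I will use the standard fact that such maxima exist for any sender payoff $f(\theta,a)$, with $\overline u(\pi)$ replaced by $\max_{a\in A^*(\pi)}\sum_\theta\pi(\theta)f(\theta,a)$ \citep{KG}. To recall why, let $M$ be the polytope of distributions $m$ on $\Theta\times A$ that have marginal $\pi_0$ and satisfy
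\begin{equation}\label{eq:obedience}
\sum_\theta m(\theta,a)\big[u^r(\theta,a)-u^r(\theta,a')\big]\ge0\quad\text{for all }a,a'\in A.
\end{equation}
Any distribution of beliefs with mean $\pi_0$, together with best replies, generates a point of $M$. Conversely, each point of $M$ is an experiment that recommends best replies. So the problem is to maximize a linear function on $M$.

\begin{Definition}
A belief $\pi$ is \emph{credible} if $u(\theta)\le\overline u(\pi)$ for all $\theta\in\supp\pi$. An experiment is \emph{credible} if every belief that it induces with positive probability is credible.
\end{Definition}

\begin{Definition}
Payoffs are \emph{monotone} if $\Theta$ and $A$ can be linearly ordered so that $u^s$ is strictly increasing and $u^r$ has strictly increasing differences.
\end{Definition}

\subsection{Main Results}

\begin{Theorem}\label{thm:main}\leavevmode
\begin{enumerate}
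\item If payoffs are monotone and some optimal experiment is credible, then for every $p\in\Delta(\mathbb{N})$ some PEBE gives the sender $\overline V$.
\item If no optimal experiment is credible, then there is $\eta>0$ such that every PEBE gives the sender at most $\overline V-\eta$ whenever $\max_t p(t)<\eta$. These distributions form a nonempty open subset of $\Delta(\mathbb{N})$ in the product topology.
\end{enumerate}
\end{Theorem}

When the optimal experiment is unique, as DFP assume, this gives their Theorem~1 and their Lemma~1.

I start with the second statement. Fix a PEBE. Let $w(h)$ be the sender's expected payoff from the receiver's possibly mixed response to the report $h$. For $t\in\supp p$, define type $t$'s payoff and regret by
\[
V_t\equiv\E[w(h)\mid t],\qquad R_t\equiv\E\big[(u(\theta)-w(h))^+\mid t\big].
\]

\begin{Lemma}\label{lem:regret}
In every PEBE, $\sum_{t\in\supp p}R_t\le1$.
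\end{Lemma}

\begin{proof}
We have $V_t+R_t=\E[\max\{w(h),u(\theta)\}\mid t]\le1$. Any type $t'>t$ can earn this amount: follow type $t$'s strategy until the report $h$ is ready to be sent, run $\sigma^F$, and add its outcome to $h$ exactly when $u(\theta)>w(h)$. Since all types face the same distribution of $(\theta,\sigma_0,s_0)$, optimality gives $V_{t'}\ge V_t+R_t$. The intervals $[V_t,V_t+R_t)$ are therefore disjoint subsets of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 2]
Let $\phi(\theta,y)\equiv y-(u(\theta)-y)^+$, and let $W$ be the commitment payoff of a sender whose payoff is $\phi(\theta,u^s(a))$. Because $\phi$ is increasing in $y$, that sender's indirect utility is
\[
\widetilde u(\pi)\equiv\overline u(\pi)-\sum_\theta\pi(\theta)\big(u(\theta)-\overline u(\pi)\big)^+ .
\]
An experiment that attains $W$ satisfies $W=\E[\widetilde u(\pi)]\le\E[\overline u(\pi)]\le\overline V$. The first inequality is strict unless the experiment is credible, and the second is strict unless it is optimal. Hence $\eta\equiv(\overline V-W)/2>0$.

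In any PEBE, $w(h)\le\overline u(\pi_h)$ and $\E[\pi_h]=\pi_0$. By Lemma~\ref{lem:regret}, the sender's payoff is
\[
V=\E\big[\phi(\theta,w(h))\big]+\sum_t p(t)R_t
\;\le\;\E\big[\widetilde u(\pi_h)\big]+\max_t p(t)
\;\le\; W+\max_t p(t).
\]
This is \eqref{eq:bound}, and it gives $V<\overline V-\eta$ when $\max_t p(t)<\eta$.

The set of such $p$ contains every uniform distribution on more than $1/\eta$ types. It is open because it is the union over $k$ of the open sets $\{p:\max_{t\le k}p(t)<\eta,\ \sum_{t\le k}p(t)>1-\eta\}$.
\end{proof}

For the first statement, play must be specified after every initial experiment. A \emph{continuation equilibrium} after $(\sigma_0,s_0)$ consists of strategies and beliefs that meet the requirements of PEBE from that point on.

\begin{Lemma}\label{lem:continuation}
Suppose payoffs are monotone, and fix $p$. Every $(\sigma_0,s_0)$ has a continuation equilibrium. If the naive belief $q$ at $(\sigma_0,s_0)$ is credible, there is one that gives the sender $\overline u(q)$.
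\end{Lemma}

Appendix~\ref{app:continuation} constructs these equilibria. The receiver takes a report at face value when it exhausts the largest possible capacity, is skeptical of other disclosures, and responds to silence as in a Nash equilibrium of a finite game. Appendix~\ref{app:beliefs} checks that the beliefs are consistent in the game as a whole.

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 1]
Let the sender start with a credible optimal experiment, and follow each $(\sigma_0,s_0)$ with the equilibrium from Lemma~\ref{lem:continuation}. The sender gets $\overline V$. After any other initial experiment, the receiver best replies to posteriors with mean $\pi_0$, so deviating yields at most $\overline V$.
\end{proof}

Lemma~\ref{lem:regret} also gives DFP's other impossibility result, their Theorem~2, with constants that do not depend on $\eta$.

\begin{Theorem}\label{thm:second}
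Suppose there is a state $\theta^*$ such that $\overline u(\pi)<u(\theta^*)$ whenever $\pi$ is induced by an optimal experiment and $\pi(\theta^*)>0$. Then there are $\lambda>0$ and $N\in\mathbb{N}$ such that, for every $\eta>0$, if at least $N$ types have $p(t)>\lambda\eta$, no PEBE gives the sender more than $\overline V-\eta$.
\end{Theorem}

\begin{proof}
Let $B\equiv\{(\theta^*,a):u^s(a)\ge u(\theta^*)\}$. By hypothesis, $m(B)=0$ for every $m\in M$ with $\E_m[u^s]=\overline V$. So for some $K>0$, the inequality $m(B)\le K(\overline V-\E_m[u^s])$ holds at each of the finitely many vertices of $M$, and hence on all of $M$. Set $\lambda\equiv2K/\pi_0(\theta^*)$, and let $\gamma$ be the smallest positive value of $u(\theta^*)-u^s(a)$.

Suppose a PEBE pays more than $\overline V-\eta$. Let $a(h)$ be the sender's favorite among the actions that the receiver uses at $h$. The distribution of $(\theta,a(h))$ lies in $M$ and pays more than $\overline V-\eta$, so it gives $B$ probability less than $K\eta$. Conditional on any type with $p(t)>\lambda\eta$, the probability of $B$ is then less than $\pi_0(\theta^*)/2$, so $R_t\ge\gamma\pi_0(\theta^*)/2$. By Lemma~\ref{lem:regret}, there are at most $2/(\gamma\pi_0(\theta^*))$ such types. Take any larger $N$.
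\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Comparison with the Original Proof:}
DFP prove the second statement by fixing a non-credible belief, a state that the sender would like to prove there, and a small ball around the belief. They use uniqueness of the optimal experiment, the Portmanteau theorem, and compactness in a space of measures to show that nearly optimal distributions put mass on the ball. They then condition on the state, divide that mass among nearly equiprobable consecutive types, and control the last type and the tail to reach a contradiction. None of these steps is needed above. Regret is both the exact gain from the deviation and an ordinary state-dependent payoff, so it passes directly from the incentive constraints into a persuasion problem. The proof also identifies the gap $\eta$ as half the difference between the values of two linear programs.

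\paragraph{Why Naive Beliefs Do Not Suffice:}
For the first statement, DFP let the receiver hold the naive belief at every report and break ties in the sender's favor. This deters deviations after the optimal experiment, but not deviations from it. In the prosecutor example of \citet{KG}, guilt has probability $\frac3{10}$ and conviction requires a posterior of $\frac12$. The optimal experiment is credible. It incriminates the guilty always and the innocent with probability $\frac37$, so $\overline V=\frac35$. Suppose $t=2$ for sure. The sender can choose an uninformative initial experiment, privately run the optimal one twice, and disclose one incriminating outcome if there is one. A naive judge then convicts with probability
\[
\tfrac3{10}+\tfrac7{10}\Big(1-\big(\tfrac47\big)^2\Big)=\tfrac{27}{35}>\tfrac35 .
\]
Moreover, every PEBE contains a continuation equilibrium after every initial experiment. Any proof of the first statement therefore also establishes the existence claim in Lemma~\ref{lem:continuation} for the environments it covers.

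\section{Conclusion}

In any equilibrium, the regrets of the sender's types sum to at most the range of the sender's payoffs. When no type is likely, average regret is therefore small, and the sender does little better than a committed sender who is fined for regret. Such a sender earns the commitment payoff only if some optimal experiment is credible.

\appendix

\section{Proof of Lemma~\ref{lem:continuation}}\label{app:continuation}

Monotonicity is used only through
\begin{equation}\label{eq:between}
\min_{\theta\in\supp\pi}u(\theta)\;\le\;\overline u(\pi)\;\le\;\max_{\theta\in\supp\pi}u(\theta).
\end{equation}
To see this, let $\theta$ be the highest state in $\supp\pi$. The receiver strictly prefers $a_\theta$ to any higher action in state $\theta$, and so, by increasing differences, in all lower states. Hence no action above $a_\theta$ is in $A^*(\pi)$. The lower bound is symmetric.

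Fix $(\sigma_0,s_0)$ with naive belief $q$, and let $n\equiv\sup\supp p$, which may be infinite. Call a report \emph{silent} if it has no additional outcomes, \emph{complete} if it has $n\ge1$ of them, and \emph{partial} otherwise. List the states so that $u$ is nondecreasing. The \emph{skeptical belief} at $h$ is the point mass on the first state in $\supp\widehat\pi_h$, denoted $\theta_h$.

\paragraph{The Receiver:}
At a complete report, the receiver holds the naive belief and breaks ties for the sender, who gets $\overline u(\widehat\pi_h)$. At a partial report, the receiver is skeptical and the sender gets $u(\theta_h)$. After silence, the receiver plays some $\alpha\in\Delta(A)$, chosen below. Adding outcomes to a report can only shrink $\supp\widehat\pi_h$. With \eqref{eq:between}, this shows that disclosing everything is the sender's best non-silent report. So the sender can be taken to disclose all or nothing.

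\paragraph{The Sender:}
A \emph{plan} at belief $\pi$ is a distribution $m$ on $\Theta\times(A\cup\{\varnothing\})$ with marginal $\pi$, where $\varnothing$ means silence. Its value is
\[
U(m,\alpha)\equiv\sum_{\theta}\Big[m(\theta,\varnothing)u^s(\alpha)+\sum_{a\in A}m(\theta,a)u^s(a)\Big].
\]
Define a polytope $P_t(\pi)$ of plans for each type. Type $0$ uses only $\varnothing$. A type with $0<t<n$ uses only $\varnothing$ and $a_\theta$ in state $\theta$. Type $n\ge1$, if $n$ is finite, uses any plan that satisfies \eqref{eq:obedience}.

For a type $t$ with private belief $\pi$ and at least one experiment left, it is optimal to carry out any plan that maximizes $U(\cdot,\alpha)$ on $P_t(\pi)$:
\begin{itemize}
\item If $t<n$, every non-silent report is partial and pays at most $u(\theta)$ in state $\theta$, so no strategy beats the best plan. To carry out a plan, the sender runs $\sigma^F$ and discloses all or nothing with the prescribed probabilities.
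\item If $t=n$, a non-silent report sent at private belief $\pi'$ pays at most $\overline u(\pi')$, by \eqref{eq:between}. Labeling it with a best reply to $\pi'$ that pays $\overline u(\pi')$ turns any strategy into a plan of at least the same value. To carry out a plan $m$, the sender runs the experiment with outcomes in $A\cup\{\varnothing\}$ that $m$ describes, exhausts their capacity on uninformative experiments, and discloses everything unless the outcome is $\varnothing$. This pays at least $U(m,\alpha)$.
\end{itemize}
A sender who has finished experimenting has finitely many options. So for any $\alpha$, an optimal continuation exists at every information set.

\paragraph{The Response to Silence:}
There are three cases.

\emph{Case A: $q$ is credible.} Every type stops at once and is silent. The belief after silence is $q$, and $\alpha$ is a best reply that pays $\overline u(q)$. By \eqref{eq:between}, no report pays more than $\max_{\theta\in\supp q}u(\theta)\le\overline u(q)$.

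\emph{Case B: $q$ is not credible and $p(0)=0$.} Let $\alpha$ be the best reply to the skeptical belief. Then disclosing everything is always optimal, and the sender does so at every information set. Each type carries out an optimal plan at $q$ with no mass on $\varnothing$. Such a plan exists because mass on $(\theta,\varnothing)$ can be moved to $(\theta,a_\theta)$ without loss. Silence has probability zero.

\emph{Case C: $q$ is not credible and $p(0)>0$.} Consider a simultaneous-move game in which the receiver picks $\alpha$ and the sender picks plans $m_t\in P_t(q)$, with a common plan for all $0<t<n$. The sender's and the receiver's payoffs are
\[
\sum_t p(t)\,U(m_t,\alpha)\qquad\text{and}\qquad\sum_t p(t)\sum_\theta m_t(\theta,\varnothing)\,u^r(\theta,\alpha).
\]
Both strategy sets are polytopes and payoffs are affine in each player's strategy, so this is a finite game whose pure strategies are the vertices. Every finite game has a mixed equilibrium \citep{Nash}; choose one. Each type in $\supp p$ then carries out an optimal plan. Silence has positive probability because $p(0)>0$, and $\alpha$ is a best reply to the Bayesian posterior after silence.

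\medskip
At information sets that this play does not reach, let the sender make an optimal move, disclosing all or nothing (all in Case B). Each type makes boundedly many moves, so backward induction shows that the strategy is optimal everywhere. The receiver best replies to the stated beliefs. These follow Bayes' rule at every report that has positive probability given $(\sigma_0,s_0)$: silence was treated above, a complete report hides nothing, and every partial report that is sent reveals the state. Consistency at the remaining reports is shown in Appendix~\ref{app:beliefs}. \qed

\section{Consistency of Beliefs}\label{app:beliefs}

The game tree consists of the feasible histories, those whose chance moves have positive probability. A \emph{conditional probability system} assigns to each nonempty set $Y$ of terminal nodes a distribution $\nu(\cdot\mid Y)$ on $Y$, with $\nu(X\mid Z)=\nu(X\mid Y)\nu(Y\mid Z)$ whenever $X\subseteq Y\subseteq Z$. Identify each node with the set of terminal nodes that follow it, and write $(x,c,s)$ for the node reached from $x$ by move $c$ and outcome $s$. PEBE (DFP, Appendix~A) requires that beliefs come from a system such that:
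\begin{enumerate}
\item[(C1)] Given $x$, the probability of $(x,c,s)$ is the probability of $c$ under the strategy profile times the probability of $s$ given $(x,c)$.
\item[(C2)] If $x$ and $y$ lie in one information set, the odds of $(x,c,s)$ against $(y,c,s)$ are the odds of $x$ against $y$ times the likelihood ratio of $s$.
\end{enumerate}
I construct such a system for the profile in the proof of Theorem~\ref{thm:main}, using lexicographic probabilities in the spirit of \citet*{BBD}.

A \emph{tremble} is an information set together with a move that has probability zero there. Well-order the trembles in consecutive blocks. First come the choices of $\sigma^F$. Next comes one block for each state $\theta$, in the listed order, containing the other trembles at which the sender knows that the state is $\theta$. All remaining trembles come last. Of two finite sets of trembles, call larger the one that contains the largest element of their symmetric difference. This is the standard well-ordering of the finite subsets of a well-ordered set.

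For a node $x$, let $D(x)$ be the set of trembles on the path to $x$. Let $\omega(x)>0$ be the product of the probabilities of all other moves on that path, including chance moves. Define $\nu(\cdot\mid Y)$ by keeping the nodes of $Y$ with the least $D$ and weighting them in proportion to $\omega$. These weights sum to at most $1$, since they are probabilities under the profile modified to make the moves in $D$.

The product rule holds because either $Y$ and $Z$ have the same least $D$, or both sides are zero. The least terminal nodes after $x$ are its tremble-free continuations, whose total weight is $\omega(x)$; this gives (C1). Making the same move at $x$ and $y$ adds the same tremble, or none, to $D(x)$ and $D(y)$. It thus preserves their order, and the outcome multiplies $\omega(x)/\omega(y)$ by its likelihood ratio; this gives (C2).

It remains to identify the beliefs. A tremble at the initial experiment is shared by all nodes of any later information set, so it can be ignored. At reports with positive probability given $(\sigma_0,s_0)$, the least nodes have no trembles and $\nu$ follows Bayes' rule. At a complete report, or at an information set of the sender, all nodes involve the same sender moves, so the belief is the naive one.

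Any other report $h$ has probability zero and contains $k<n$ additional outcomes. A type $t>k$ can produce it in state $\theta_h$ by running $\sigma^F$, then running the $k$ experiments in $h$, and hiding the first outcome. This path has no tremble beyond the block of $\theta_h$, so neither does any least node $x$ of $h$. If $x$ has a tremble in the block of some state, that state is the state at $x$. It lies in $\supp\widehat\pi_h$ and comes no later than $\theta_h$, so it equals $\theta_h$.

Otherwise, $D(x)$ is nonempty and consists of choices of $\sigma^F$, so the sender ran $\sigma^F$ and then disclosed as prescribed. The prescribed disclosure is all or nothing. It cannot be nothing, because silence has probability zero only in Case B, where everything is disclosed. Hence $h$ reveals the state, which is again $\theta_h$. The belief at $h$ is therefore skeptical, as required.

\end{document}
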